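# The Weil–Petersson diameter of moduli space for every genus and every labelling of the punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Weil–Petersson diameter of moduli space up to universal constants, uniformly in the genus $g$, the number $n$ of punctures, and the way the punctures are labelled. The order is $\sqrt n+\sqrt g\log(g+1)$ for unlabelled punctures and $\sqrt{g+n}\,\log(g+n)$ for labelled ones. For labelled spheres the diameter is asymptotic to $\kappa\sqrt n\log n$, and almost every pair of points is asymptotically this far apart. The lower bounds come from a counting theorem for the $L^1$ metric on Teichmüller space.

## 1. Introduction

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and $\mathcal T(S)$ its Teichmüller space. Colour the punctures, using colour $i$ exactly $n_i$ times, where $\lambda=(n_1\ge\dots\ge n_q\ge1)$. Let $\mathrm{Mod}_\lambda$ be the group of colour-preserving mapping classes, and put $\mathcal M_{g,\lambda}=\mathcal T(S)/\mathrm{Mod}_\lambda$. We write $\mathcal M_{g,n}$ when all colours are distinct (labelled punctures) and $\mathcal M_{g,[n]}$ when there is one colour (unlabelled punctures). Unless stated otherwise, diameters are Weil–Petersson diameters.

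**Previous results.**

- Cavendish and Parlier [CP], whose mapping classes may permute the punctures, showed that $\operatorname{diam}\mathcal M_{g,[n]}\sim D\sqrt n$ for fixed $g$. For fixed $n$ and large $g$ they bounded the diameter between multiples of $\sqrt g$ and $\sqrt g\log g$.
- Rafi and Tao [RT] obtained the uniform upper bound $C\sqrt{g+n}\log(g+n)$ for labelled punctures. They left the matching lower bound open.
- Wu [Wu] recently proved, using an integrated Ricci curvature estimate, that $\liminf_{g\to\infty}\operatorname{diam}/(\sqrt g\log g)\ge 1/(454\sqrt6)$ for each fixed $n$. This determines the order when $n$ is fixed.

**New results.** All constants implicit in $\asymp$ are universal.

**Theorem A.** *Whenever $3g-3+n\ge1$,*
$$\operatorname{diam}\mathcal M_{g,\lambda}\asymp\Big(g\log^2(g+1)+\sum_{i=1}^q n_i\log^2(i+1)\Big)^{1/2}.$$
*In particular,*
$$\operatorname{diam}\mathcal M_{g,[n]}\asymp\sqrt n+\sqrt g\log(g+1),\qquad \operatorname{diam}\mathcal M_{g,n}\asymp\sqrt{g+n}\,\log(g+n).$$

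This contains the orders of growth found in [CP] and [Wu], and shows that the Rafi–Tao bound is sharp for all $(g,n)$. For labelled spheres we prove an asymptotic formula.

**Theorem B.** *There is $\kappa\in(0,\infty)$ such that*
$$\lim_{n\to\infty}\frac{\operatorname{diam}\mathcal M_{0,n}}{\sqrt n\log n}=\kappa .$$
*Moreover, for each $\eta>0$, a ball of radius $(\kappa-\eta)\sqrt n\log n$ contains a proportion $o(1)$ of the Weil–Petersson volume of $\mathcal M_{0,n}$, uniformly in its centre.*

Represent tangent vectors by harmonic Beltrami differentials $\mu$, and put $\|\mu\|_p=(\int|\mu|^p\,dA)^{1/p}$, where $dA$ is hyperbolic area. Write $L_p$, $d_p$ and $\operatorname{diam}_p$ for the resulting length, distance and diameter. The Weil–Petersson distance is $d=d_2$.

**Theorem C.** *For $3g-3+n\ge1$ and $1\le p\le2$,*
$$\operatorname{diam}_p\mathcal M_{g,n}\asymp(g+n)^{1/p}\log(g+n).$$

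This is new even for closed surfaces. By Cauchy–Schwarz, the bound $\operatorname{diam}_1\mathcal M_{g,0}\ge c\,g\log g$ implies Wu's theorem up to the value of the constant. We do not compute our constants or $\kappa$, and we do not decide whether $\operatorname{diam}\mathcal M_{g,0}/(\sqrt g\log g)$ converges.

**Method.** We convert a path of $L^1$ length $R$ into $O(g+n+R)$ local moves on graphs of bounded degree, however deeply it enters the thin part. We count the outcomes by the method of Sleator, Tarjan and Thurston [STT], which [CP] and [RT] applied to pants graphs. Maintaining a net in a changing metric is an idea from kinetic data structures; compare [GGN]. No curvature or volume estimate is used.

## 2. Preliminaries

The letters $C,c$ denote positive universal constants, and $C_r$ depends only on $r$. Put $N=2g-2+n>0$. The area of $S$ is $2\pi N$, and $N\asymp g+n$. We use the collar lemma and the thick–thin decomposition [Bu], together with the following facts.

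**(P1)** [Ma, Wo2] The Weil–Petersson completion of $\mathcal T(S)$ is obtained by adding nodal surfaces. The stratum $\mathcal T_\sigma$ in which a multicurve $\sigma$ is pinched is the Riemannian product of the Teichmüller spaces of the components of $S\setminus\sigma$. So moving the components by distances $x_i$ moves the nodal surface by at most $(\sum x_i^2)^{1/2}$.

**(P2)** [Wo2, Corollary 4.10] $d(X,\mathcal T_\sigma)\le\big(2\pi\sum_{\alpha\in\sigma}\ell_\alpha(X)\big)^{1/2}$.

**(P3)** [Ri] If the simple curves $\alpha,\beta$ are disjoint, then $\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle\ge0$. Also $\|\nabla\ell_\alpha\|^2\ge2\ell_\alpha/\pi$.

**(P4)** [RT, Theorem A] The surfaces of systole at least $1/4$ form a subset of $\mathcal M_{g,n}$ of Teichmüller diameter at most $C\log(N+1)$.

**(P5)** [Wo2, §2.2] On a hyperbolic surface put $w(x)=\min(1,\sinh\operatorname{inj}(x))$. Every harmonic Beltrami differential satisfies
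$$|\mu(x)|\le \frac{C}{w(x)}\int_{B(x,1)}|\mu|\,dA .$$

Here and below, $B(x,r)$ is a hyperbolic ball. The displacement formulas for hyperbolic and parabolic isometries show that $\log w$ is $1$-Lipschitz.

Let $P$ be a set of punctures with $2g-2+|P|>0$. Let $\pi_P:\mathcal T(S)\to\mathcal T(S_P)$ be the map that fills in the other punctures. Write the hyperbolic area form of $\pi_P(X)$ as $dA_P=\theta_P\,dA$. The Schwarz lemma gives $0\le\theta_P\le1$.

**Lemma 2.1.** *We have $\|d\pi_P(\mu)\|_2\le\|\mu\|_2$ and $\|d\pi_P(\mu)\|_1\le3\int|\mu|\,\theta_P\,dA$.*

*Proof.* The harmonic representative of $d\pi_P(\mu)$ is the Bergman projection $H\mu$ of $\mu$ on $\pi_P(X)$. This projection is orthogonal in $L^2(dA_P)$, which gives the first bound. On the unit disc,
$$H\mu(z)=\frac3\pi(1-|z|^2)^2\int\frac{\mu(\zeta)}{(1-\bar z\zeta)^4}\,d^2\zeta .$$
Hence $|H\mu(z)|\le\int K(z,\zeta)|\mu(\zeta)|\,dA_P(\zeta)$, where $K=\frac3{4\pi}\cosh^{-4}(\operatorname{dist}(z,\zeta)/2)$. This symmetric invariant kernel has integral $3$, so unfolding gives the second bound. ∎

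## 3. Counting pants decompositions in an $L^1$ ball

For a pants decomposition $\Pi$, let $U(\Pi)\subset\mathcal T(S)$ be the set on which every curve of $\Pi$ has length at most $1/4$.

Let $\Gamma(\Pi)$ be the simple graph with one vertex for each pair of pants and one for each puncture. Distinct pants are joined if they share a cuff, and each puncture is joined to the pants containing it. This graph is connected and has degree at most $3$. Its *type* is its class under isomorphisms fixing each puncture vertex.

**Theorem 3.1.** *Fix $\Pi$ and $R\ge0$. The graphs $\Gamma(\Pi')$ with $d_1(U(\Pi),U(\Pi'))\le R$ have at most $e^{C(N+R)}$ types.*

### 3.1. Local moves

A *move* on a simple graph, *owned* by a vertex $u$, does one of the following:

1. attaches a new vertex to $u$;
2. joins two non-adjacent neighbours of $u$;
3. deletes an edge at $u$.

**Lemma 3.2** (after [STT]). *Start from a graph with $v$ vertices and make at most $m$ moves, keeping all degrees at most $\Delta$. There are at most $C_\Delta^{v+m}$ outcomes, up to isomorphisms fixing the original vertices.*

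*Proof.* Name the original vertices $1,\dots,v$. Name the $k$-th vertex created by $u$ by appending $k$ to the name of $u$. Order names lexicographically.

The *participants* in a move are its owner and the already existing vertices whose neighbours change. For each vertex, write a word with one letter for each move in which it participates, in chronological order.

- If the vertex is the owner, the letter gives the kind of move and the ranks of the other participants among its current neighbours.
- Otherwise, the letter gives the rank of the owner among its current neighbours.

Concatenate the words in order of name, with separators. This gives a string of length at most $v+4m$ in an alphabet depending only on $\Delta$. The string determines the names, since each word records how many vertices were created by its vertex.

It remains to show that two sequences of moves with the same words have the same outcome. Let $u$ own the first move $e$ of the first sequence. Let $e'$ be the first move involving $u$ in the second sequence. The neighbours of $u$ have not changed before $e'$, so $e'$ is the same operation as $e$.

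If $x$ is another participant in $e$, the first letter of $x$ points to $u$. The first move involving $x$ in the second sequence therefore involves $u$, and so it is $e'$. Thus $e'$ shares no participant with any earlier move. It can be performed first without changing the words or the outcome. Cancel this common first move and repeat. ∎

### 3.2. A metric in which thin parts are small

Let $\delta$ be the length metric of $w\,ds$ on a hyperbolic surface $X$. Retracting a deep cusp neighbourhood onto its boundary shortens paths, so $\delta$-shortest paths exist.

**Lemma 3.3.** *There is a universal $\varepsilon>0$ with the following property. Cover $X$ by the components of $\{\operatorname{inj}<\varepsilon\}$ and by the hyperbolic $\varepsilon$-balls about a maximal $\varepsilon$-separated subset of the complement. This cover has at most $CN$ members, each of $\delta$-diameter less than $1$. Every $\delta$-ball of radius $r$ meets at most $C_r$ members.*

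*Proof.* Area and the collar lemma bound the number of members. In a thin collar, $w=\sinh(\ell/2)\cosh\rho$, where $\rho$ is the distance to the core. In a cusp, $w$ decays exponentially with depth. So thin components have $\delta$-diameter $O(\varepsilon)$. Choose $\varepsilon$ so small that all members have $\delta$-diameter less than $1$, and distinct thin components are at hyperbolic distance more than $1$.

Call two members neighbours if their hyperbolic distance is at most $1$. A thin component has at most two boundary circles, each of bounded length. Comparing areas therefore shows that each member has boundedly many neighbours.

A path of $\delta$-length less than $\varepsilon$ has hyperbolic length less than $1$ in the thick part. It therefore meets at most one thin component, and members containing its endpoints are at most two steps apart in the neighbour graph. Subdividing longer paths proves the last assertion. ∎

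Call a family of points *sparse* if it has at most $CN$ points, and at most $C_r$ in every $\delta$-ball of radius $r$. Any family with boundedly many points in each member of the cover is sparse. This applies to $1$-separated sets for $\delta$, and to families consisting of one point in each thin cusp.

Call a simple graph whose vertices are placed in $X$ *adapted* if:

- its vertices are sparse and $C$-dense for $\delta$;
- adjacent vertices are at $\delta$-distance at most $C$;
- vertices at $\delta$-distance at most $r$ are joined by a path of at most $C_r$ edges.

If $X\in U(\Pi)$, then $\Gamma(\Pi)$ is adapted. To see this, place each pants vertex in its pants, outside the standard collars and cusp regions. Place each puncture vertex anywhere in its thin cusp. This family is sparse. A pair of pants has area $2\pi$, so it is covered by at most three thin components and boundedly many $\varepsilon$-balls. Being connected, it has bounded $\delta$-diameter. Consequently a path of $\delta$-length $r$ meets at most $C_r$ pants, and the three conditions follow.

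**Lemma 3.4.** *Suppose that two adapted graphs $G,G'$ differ in $m$ vertices and edges. Then at most $Cm$ moves turn $G$ into $G'$ together with isolated vertices. The moves retain the common vertices, and all degrees remain universally bounded.*

*Proof.* Attach each vertex of $G'$ that is not in $G$ to a nearest vertex of $G$. The endpoints of each missing edge $xy$ of $G'$ are now a bounded number of steps apart. Take a shortest path $x=x_0,\dots,x_l=y$, add the edges $xx_2,\dots,xx_l$ in turn, and delete $xx_2,\dots,xx_{l-1}$. After doing this for every missing edge, delete all edges not in $G'$.

Every edge that appears joins points at bounded $\delta$-distance in the sparse family $V(G)\cup V(G')$. This bounds the degrees. ∎

### 3.3. How $\delta$ varies

Let $\gamma:[0,1]\to\mathcal T(S)$ be a smooth path with harmonic velocities $\mu_t$. Trivialise the universal curve over $\gamma$ by the connection defined by harmonic Beltrami differentials [Wo1]. By Ahlfors' lemma [Ah], the hyperbolic area form has zero first variation. We obtain hyperbolic metrics $h_t$ on $S$ such that
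$$\big|\partial_t\log|v|_{h_t}\big|\le|\mu_t(x)|\qquad(0\ne v\in T_xS).\tag{1}$$
Put $M=\sup_t\|\mu_t\|_\infty<\infty$. By (1), $\log\operatorname{inj}$ changes at rate at most $M$ along horizontal curves. These curves therefore cannot escape into a cusp, and the trivialisation exists over all of $[0,1]$.

Let $w_t,\delta_t,B_t$ refer to $h_t$, and let $\nu_t$ be the measure $|\mu_t|\,dA_t$. By (1), $\delta_s\le e^{CM|s-t|}\delta_t$. Since $\delta_0$ has finite diameter, the functions $t\mapsto\delta_t(x,y)$ are Lipschitz, uniformly in $x,y$.

**Lemma 3.5.** *For all $x,y\in S$ and almost every $t$,*
$$|\partial_t\delta_t(x,y)|\le C\,\nu_t\{u:\delta_t(x,u)\le\delta_t(x,y)+2\}.$$

*Proof.* Fix $t$, a point $z$, and an $h_t$-unit vector $v$ at $z$. We claim that
$$\limsup_{s\to t}\frac{\big|w_s(z)|v|_{h_s}-w_t(z)\big|}{|s-t|}\le Cw_t(z)\sup_{B_t(z,1)}|\mu_t|\le C\nu_t(B_t(z,2)).\tag{2}$$
If $\sinh\operatorname{inj}_t(z)>1$, then $w_s(z)$ is constant for $s$ near $t$. Otherwise $\operatorname{inj}_t(z)<0.9$, so for $s$ near $t$ the shortest noncontractible $h_s$-loops at $z$ lie in $B_t(z,1)$. In either case (1) gives the first inequality. The second follows from (P5) and the Lipschitz property of $\log w_t$.

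Suppose that $s\mapsto\delta_s(x,y)$ is differentiable at $t$, and let $\alpha$ be a $\delta_t$-shortest path from $x$ to $y$. The $\delta_s$-length of $\alpha$ is at least $\delta_s(x,y)$, with equality at $s=t$. Let $s$ approach $t$ from each side. The difference quotients in (2) are uniformly bounded, so Fatou's lemma and Fubini's theorem give
$$|\partial_t\delta_t(x,y)|\le C\int_\alpha\nu_t(B_t(z,2))\,|dz|_{h_t}=C\int_S\operatorname{length}_{h_t}\big(\alpha\cap B_t(u,2)\big)\,d\nu_t(u).$$

On $B_t(u,2)$, the weight lies between $e^{-2}w_t(u)$ and $e^2w_t(u)$. By minimality, the part of $\alpha$ between its first and last visits to this ball has $\delta_t$-length at most $4e^2w_t(u)$. The last integrand is therefore at most $4e^4$. It vanishes unless $u$ is within hyperbolic distance $2$ of $\alpha$, in which case $\delta_t(x,u)\le\delta_t(x,y)+2$. ∎

Summing over the pairs in a family $W$ that is sparse at time $t$ gives
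$$\sum_{x,y\in W}\big|\partial_t\min(\delta_t(x,y),12)\big|\le C\|\mu_t\|_1,\tag{3}$$
because each point of $S$ is counted for only boundedly many pairs.

### 3.4. Proof of Theorem 3.1

Let $\gamma$ join $U(\Pi)$ to $U(\Pi')$, with $L:=L_1(\gamma)\le R+1$. Place each puncture vertex so deep in its cusp that it lies in the thin cusp for every $t$. Choose times $0=t_0<\dots<t_m=1$ such that $|\delta_t-\delta_{t_j}|\le1/2$ on $S\times S$ for $t\in[t_j,t_{j+1}]$.

*Nets.* Let $V_0$ be a maximal set with pairwise $\delta_0$-distances at least $3$. Obtain $V_{j+1}$ from $V_j$ in two steps, using $\delta_{t_{j+1}}$.

1. While two points are at distance less than $2$, delete one of them.
2. While some point of $S$ is at distance at least $3$ from the set, insert it as a new vertex.

Then $V_j$ is $3$-dense at time $t_j$ and $1$-separated throughout $[t_j,t_{j+1}]$.

*Graphs.* The vertices of $G_j$ are the points of $V_j$ and the puncture vertices. Using $\delta_{t_j}$, join all pairs at distance at most $10$. Also keep each edge of $G_{j-1}$ whose endpoints survive and are at distance at most $11$.

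The graph $G_j$ is adapted at times $t_j$ and $t_{j+1}$. For the third condition, mark points at unit spacing along a $\delta_{t_j}$-shortest path and replace them by nearest net points. Consecutive ones are at distance at most $7$.

*Counting changes.* For each pair of vertices, take the total variation of $\min(\delta_t,12)$ over their common lifetime. By (3), these variations sum to at most $CL$.

Each vertex deletion is caused by a pair whose distance has fallen from at least $3$, when the younger point was inserted, to less than $2$. Different deletions use different pairs. So there are at most $CL$ vertex deletions.

An edge is removed either with an endpoint or because its length has risen from at most $10$ to more than $11$ since it was last created. Degrees are bounded, so there are at most $CL$ edge removals.

The graph $G_m$ has at most $CN$ vertices and edges. Hence there are at most $C(N+L)$ insertions of either kind.

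Apply Lemma 3.4 along the sequence $\Gamma(\Pi),G_0,\dots,G_m,\Gamma(\Pi')$. The first and last steps take at most $CN$ moves each. In total, at most $C(N+L)$ moves turn $\Gamma(\Pi)$ into $\Gamma(\Pi')$ together with isolated vertices, retaining the puncture vertices. Lemma 3.2 completes the proof. ∎

## 4. Lower bounds

Assume $3g-3+n\ge1$, and put $D=\operatorname{diam}\mathcal M_{g,\lambda}$.

**Lemma 4.1.** *We have*
$$\operatorname{diam}_1\mathcal M_{g,\lambda}\ge c\big(N+g\log(g+1)\big),\qquad D^2\ge c\big(N+g\log^2(g+1)\big).$$

*Proof.* The function $\Psi=\sum_\alpha(\tfrac12-\ell_\alpha)_+$, summed over simple closed curves, is invariant under all mapping classes. If $\ell_\alpha\le1/2$, then $w\ge\ell_\alpha/2$ on $\alpha$. So (1) and (P5) give
$$|d\ell_\alpha(\mu)|\le\int_\alpha|\mu|\,ds\le C\int_{\{\operatorname{dist}(\cdot,\alpha)\le1\}}|\mu|\,dA .$$
These neighbourhoods are disjoint by the collar lemma, so $\Psi$ is $C$-Lipschitz for $d_1$. It equals $0$ when all curves of a pants decomposition have length $1/2$, and $(3g-3+n)/4$ when they all have length $1/4$. Hence $\operatorname{diam}_1\mathcal M_{g,\lambda}\ge cN$, and $D\ge c\sqrt N$ by Cauchy–Schwarz. This proves the lemma for $g\le3$.

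For $g\ge4$, take the cycle on $1,\dots,2g-2$. Add a matching from $\{1,\dots,g-1\}$ to $\{g,\dots,2g-2\}$ with $1\mapsto g$ and $g-1\mapsto2g-2$. This gives $(g-3)!$ simple cubic graphs, each dual to a pants decomposition of the closed surface. An isomorphism class occurs at most $2g\cdot3^{2g}$ times, since the numbering is a path in the graph. So there are at least $e^{g\log g-Cg}$ types.

Theorem 3.1 now gives $g\log g\le C(g+\operatorname{diam}_1\mathcal M_{g,0})$. Together with the first paragraph, this yields $\operatorname{diam}_1\mathcal M_{g,0}\ge cg\log g$, and hence $\operatorname{diam}\mathcal M_{g,0}\ge c\sqrt g\log g$. Lemma 2.1 with $P=\emptyset$ transfers both bounds to $\mathcal M_{g,\lambda}$. ∎

Fix $\Pi$ and $X\in U(\Pi)$. For each permutation $\sigma$ of the punctures, choose a mapping class $\phi_\sigma$ inducing it. If $P$ is a union of colour classes, put
$$E(P)=\log\frac{|P|!}{\prod n_i!},$$
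where the product is over the colours in $P$.

**Lemma 4.2.** *Suppose $k=|P|\ge\max(g,4)$, and let $\sigma$ be uniformly random. With probability at least $1-e^{-k}$, every path $\gamma$ from $X$ to $\mathrm{Mod}_\lambda\cdot\phi_\sigma X$ satisfies*
$$E(P)\le C\big(k+L_1(\pi_P\circ\gamma)\big).\tag{4}$$

*Proof.* A pants decomposition $\Pi'$ of $S$ induces one of $S_P$, denoted $\Pi'_P$, by discarding trivial, peripheral and repeated curves. The Schwarz lemma gives $\pi_P(U(\Pi'))\subset U(\Pi'_P)$.

The graph $\Gamma((\phi_\sigma\Pi)_P)$ has at most $4k$ vertices. The law of its type is invariant under permutations of $P$. A connected graph with $v$ vertices and degree at most $3$ has at most $v6^v$ automorphisms. Each type therefore has probability at most $e^{Ck}/k!$.

Suppose some path as in the statement has $L_1(\pi_P\circ\gamma)\le R$. Then a colour-preserving relabelling of this graph is one of the $e^{C(k+R)}$ types that Theorem 3.1 allows for $\Pi_P$. This event has probability at most $\exp(C_1(k+R)-E(P))$, with $C_1$ universal. Choose $R$ so that this equals $e^{-k}$. If this $R$ is negative, the event is empty. Outside the event, (4) holds. ∎

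**Proof of the lower bound in Theorem A.** By Lemma 4.1 it suffices to show that $\sum n_i\log^2(i+1)\le CD^2$, and we may assume $n\ge1$.

Let $T_j=\sum_{i\ge j}n_i$. Put $J_0=1$, and let $J_{a+1}$ be the least $j$ with $T_j\le T_{J_a}/2$. Stop on reaching $q+1$. For $J_a\le q$, let $P_a$ be the set of punctures with colour at least $J_a$, and put
$$k_a=|P_a|,\qquad b_a=\log(1+J_{a+1}-J_a).$$
Then $k_{a+1}\le k_a/2$.

For $J_a\le i<J_{a+1}$ we have $\log(i+1)\le b_0+\dots+b_a$. Also $\sqrt{k_a}\le2^{-(a-a')/2}\sqrt{k_{a'}}$ for $a'\le a$. Young's convolution inequality gives
$$\sum_i n_i\log^2(i+1)\le\sum_ak_a(b_0+\dots+b_a)^2\le C\sum_ak_ab_a^2.\tag{5}$$
Since $b_a\le\log(1+k_a)$, the terms with $k_a<\max(g,4)$ contribute at most $C(1+g\log^2(g+1))\le CD^2$. From now on we consider only the other indices.

For $i\ge J_a$ we have $k_a/n_i\ge i-J_a+1$. More than half of $P_a$ has colour at least $J_{a+1}-1$. Therefore
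$$E(P_a)\ge\sum_{i\ge J_a}n_i\log\frac{k_a}{n_i}-k_a\ge\tfrac12k_ab_a-2k_a .$$

The $k_a$ are distinct integers, all at least $4$, so $\sum e^{-k_a}<1$. Choose $\sigma$ for which (4) holds for all the $P_a$ at once. Choose a smooth path $\gamma$ from $X$ to $\mathrm{Mod}_\lambda\cdot\phi_\sigma X$ with $L_2(\gamma)\le2D$. Then
$$\sum_ak_ab_a^2\le Cn+C\sum_a\frac{L_1(\pi_{P_a}\circ\gamma)^2}{k_a}.\tag{6}$$

At each point of $\gamma$ we have $0\le\theta_{P_a}\le1$ and $\int\theta_{P_a}dA\le6\pi k_a$. The Gram matrix of the functions $\theta_{P_a}/\sqrt{k_a}$ in $L^2(dA)$ thus has nonnegative entries at most $6\pi\,2^{-|a-a'|/2}$. Its operator norm is bounded, so Lemma 2.1 gives
$$\sum_a\frac{\|d\pi_{P_a}(\mu)\|_1^2}{k_a}\le C\|\mu\|_2^2 .$$
By Minkowski's integral inequality, the last sum in (6) is at most $CL_2(\gamma)^2\le CD^2$. Since $n\le CD^2$, (5) and (6) finish the proof. ∎

## 5. Upper bounds

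**Lemma 5.1.** *Every $X\in\mathcal T(S)$ is within $C\sqrt N$ of a surface of systole at least $1/4$.*

*Proof.* Let $\Phi=\sum_\alpha(1-\sqrt{\ell_\alpha})_+^2$. Its gradient is locally Lipschitz. Curves of length at most $1$ are disjoint, so $\Phi\le CN$, and (P3) gives $\|\nabla\Phi\|^2\ge2\Phi/\pi$.

By (P3) again, the flow of $-\nabla\Phi$ does not decrease any length that is at most $1$. Mumford compactness therefore shows that the flow exists for all positive time. Along it $\Phi\to0$, and
$$-\tfrac{d}{dt}\sqrt\Phi\ge\|\nabla\Phi\|/\sqrt{2\pi}.$$
So we reach $\Phi\le1/4$ after travelling at most $\sqrt{2\pi\Phi(X)}$. There the systole is at least $1/4$. ∎

The Weil–Petersson norm is at most $\sqrt{2\pi N}$ times the Teichmüller norm. Lemma 5.1 and (P4) thus give the Rafi–Tao bound
$$\operatorname{diam}\mathcal M_{g,n}\le C\sqrt N\log(N+1).\tag{7}$$

**Proof of Theorem C.** If $n<\max(g,4)$, Lemma 4.1 gives $\operatorname{diam}_1\mathcal M_{g,n}\ge cN\log(N+1)$. Otherwise apply Lemma 4.2 to the set of all punctures. It gives $\log n!\le C(n+\operatorname{diam}_1\mathcal M_{g,n})$, and with Lemma 4.1 we obtain the same bound. Now use (7) and Hölder's inequality in the form
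$$(2\pi N)^{1/p-1}d_1\le d_p\le(2\pi N)^{1/p-1/2}d_2 .\qquad∎$$

A *rooted sphere* is a sphere with coloured punctures and one additional distinguished puncture, its root. Pinching the boundary of a disc containing some punctures *splits off* a rooted sphere, whose root is the node. If the boundary is peripheral, nothing is pinched, and the resulting twice-punctured sphere is a formal placeholder.

**Lemma 5.2.** *Let $X\in\mathcal T(S)$, let $P$ be a set of punctures, and write $|P|=k_1+\dots+k_s$ with all $k_j\ge1$. By moving $X$ at most $C\sqrt N$, one can split off $s$ rooted spheres that partition $P$ into sets of sizes $k_1,\dots,k_s$.*

*Proof.* By Lemma 5.1, assume that the systole is at least $1/4$. Remove the cusp regions bounded by horocycles of length $1$. On the remaining connected set, the injectivity radius is at least $1/8$.

Choose a maximal $1/10$-separated subset of that set, and join points at distance at most $1/5$ by shortest segments. The union is a connected graph of length at most $CN$. It avoids the cusp regions $H_x$ bounded by horocycles of length $1/2$. Join each $H_x$, for $x\in P$, to the graph by a shortest segment, and take a spanning tree of the union of all these segments.

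Walking around this tree gives disjoint arcs, of total length at most $CN$, that join the regions $H_x$, $x\in P$, in a cycle. Break the cycle into consecutive chains of $k_1,\dots,k_s$ regions. Thin neighbourhoods of the chains are disjoint punctured discs with total boundary length at most $CN$. Apply (P2). ∎

Let $u(\lambda)$ be the diameter of the moduli space of rooted spheres whose $n$ non-root punctures are coloured by $\lambda$. Set $u(\lambda)=0$ if $n\le2$. Adding nodal surfaces does not change this diameter.

**Lemma 5.3.** *If there is only one colour, then $u(\lambda)\le C\sqrt n$.*

*Proof.* We use a geometric form of the tree trimming in [CP]. At stage $j$, the root component has $\lfloor n/2^j\rfloor$ *active* punctures and at most $j$ *inactive* ones. Each active puncture carries a perfect binary tree of thrice-punctured spheres with $2^j$ leaves. At stage $0$, all non-root punctures are active.

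If the number of active punctures is odd, make one inactive. Split off the rest in pairs by applying Lemma 5.2 to the root component. The new nodes are the active punctures of the next stage. The total cost is at most
$$C\sum_{j\le\log_2n}(n/2^j+j+1)^{1/2}\le C\sqrt n .$$
At the end, the root component has at most $\log_2n+2$ punctures. The trees attached to it are determined by the binary expansion of $n$. By (7) and (P1), any two such surfaces are within $C\sqrt n$ in moduli space. ∎

If the colours are divided into two families $\lambda'$ and $\lambda''$, then
$$u(\lambda)\le C\sqrt n+\big(u(\lambda')^2+u(\lambda'')^2\big)^{1/2}.\tag{8}$$
Indeed, apply Lemma 5.2 twice to split off one sphere for each family. The root component is then thrice punctured, and (P1) applies.

**Proof of the upper bound in Theorem A.** Lemma 5.3 and (8) show, by induction on $j$, that $u(\lambda)\le C(1+j)\sqrt n$ when there are at most $2^j$ colours.

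For general $\lambda$ and $k\ge0$, let $\lambda_k$ be the family of colours $i$ with $2^k\le\log_2(i+1)<2^{k+1}$. Let $m_k$ be its number of punctures. Then $u(\lambda_k)\le C2^k\sqrt{m_k}$. Put
$$Q^2=\sum_k4^km_k\le C\sum_in_i\log^2(i+1).$$
Separate $\lambda_0,\lambda_1,\dots$ in turn, using (8) and the triangle inequality in $\ell^2$. Since $\sum_{j\ge k}m_j\le4^{-k}Q^2$, we obtain
$$u(\lambda)\le C\sum_k\Big(\sum_{j\ge k}m_j\Big)^{1/2}+\Big(\sum_ku(\lambda_k)^2\Big)^{1/2}\le CQ .$$

If $g=0$, forgetting the root gives $D\le u(\lambda)$ by Lemma 2.1. If $n=0$, use (7). Otherwise, split off all the punctures on one sphere by Lemma 5.2. This gives
$$D\le C\sqrt N+\operatorname{diam}\mathcal M_{g,1}+u(\lambda),$$
and (7) completes the proof. ∎

## 6. Proof of Theorem B

Let $F(n)=\operatorname{diam}\mathcal M_{0,n+1}$, with $F(1)=F(2)=0$. We regard the last puncture as a root and call the others *labels*. Put $f(n)=F(n)/\sqrt n$.

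By Lemma 2.1, $F$ is nondecreasing. By Theorem A, $f(n)\asymp\log n$ for $n\ge3$. Repeated halving in (8) gives
$$f(sm)\le f(m)+C\log(2s)\qquad(s,m\ge1).\tag{9}$$
Taking $s=\lceil n/m\rceil$ and using the monotonicity of $F$, we get
$$f(n)\le(1+m/n)^{1/2}\big(f(m)+C\log(2n/m)\big)\qquad(m\le n).\tag{10}$$

Suppose that each of $X,Y\in\overline{\mathcal M}_{0,n+1}$ consists of a root component with attached rooted spheres, called *blocks*, which carry all the labels. Blocks may be nodal. A *cell* is a nonempty intersection of the label sets of an $X$-block and a $Y$-block.

**Lemma 6.1.** *Suppose there are $m$ cells, and the $Y$-blocks have $b_1,b_2,\dots$ labels. Suppose that the cells of the $i$-th $X$-block can be split off by moving that block a distance at most $x_i$. Then*
$$d(X,Y)\le\Big(\sum_ix_i^2\Big)^{1/2}+\Big(\sum_jF(b_j)^2\Big)^{1/2}+F(m).$$
*For an $X$-block with $a$ labels, one can always take $x_i=F(a)$.*

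*Proof.* Move the $X$-blocks as stated. Move each $Y$-block to a nodal sphere in which its cells are split off as the same rooted spheres as on the $X$ side. By (P1), these steps cost at most the first two terms. Both surfaces are now obtained by attaching the same $m$ rooted spheres to points of $\overline{\mathcal M}_{0,m+1}$. They are therefore within $F(m)$ of each other. The last assertion holds because $F(a)$ is the diameter of $\overline{\mathcal M}_{0,a+1}$. ∎

### 6.1. The limit exists

Put $f_k=f(2^k)$, and let $i,j\le k$. Given two spheres with $2^k$ labels, use Lemma 5.2 to split one into blocks of size $2^i$ and the other into blocks of size $2^j$. There are at most $2^{2k-i-j}$ cells. Lemma 6.1 gives
$$f_k\le f_i+f_j+C+2^{(k-i-j)/2}f_{2k-i-j}.\tag{11}$$

Given $i,j\ge1$, take $k=\max\big(i,\ j,\ i+j-2\lceil\log_2(i+j)\rceil\big)$. Then $f_k\le f_i+f_j+C$. This is trivial if $k\in\{i,j\}$, and otherwise the last term of (11) is bounded. By (9),
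$$f_{i+j}\le f_i+f_j+C\log(i+j).$$

The de Bruijn–Erdős lemma [BE] states that $f_k/k$ converges if $f_k\ge0$ and $f_{i+j}\le f_i+f_j+\varphi(i+j)$, where $\varphi\ge0$ is increasing and $\sum\varphi(k)/k^2<\infty$. Thus $f(2^k)/\log2^k$ has a limit $\kappa$. It is positive and finite by Theorem A.

For general $n$, choose powers of two $m\asymp n/\log n$ and $m'\asymp n\log n$. Two applications of (10) give
$$f(m')-O(\log\log n)\le f(n)\le f(m)+O(\log\log n).$$
Hence $f(n)/\log n\to\kappa$.

### 6.2. Typical distances

Define
$$A(a)=\inf_{Z,W\in\mathcal M_{0,a+1}}\big(\mathbb E\,d(Z,\sigma W)^2\big)^{1/2},$$
where $\sigma$ is a uniformly random permutation of the $a$ labels, and set $A(1)=0$. We will show that $A(a)\sim F(a)$.

The function $A$ is nondecreasing. Indeed, forgetting a label is $1$-Lipschitz. Conditionally on which puncture of $W$ is forgotten, the remaining labelling is still uniform.

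We also have
$$\big(\mathbb E\,d(Z',\sigma W')^2\big)^{1/2}\le A(a)+C\sqrt a\qquad\text{for all }Z',W'\in\overline{\mathcal M}_{0,a+1}.\tag{12}$$
To see this, take any $Z,W$. By Lemma 5.3, $Z'$ and $W'$ are within $C\sqrt a$ of relabellings $\tau Z$ and $\tau'W$. The permutation $\tau^{-1}\sigma\tau'$ is uniform, which gives (12).

Given a large integer $a_0$, put
$$k=\lceil\log^2a_0\rceil,\qquad a=k\lfloor a_0/k\rfloor,\qquad n=k^2a .$$
Note that $F(ka)\le C\sqrt n$. We bound the distance between arbitrary $X,Y\in\mathcal M_{0,n+1}$ in terms of $A(a)$.

*Step 1: packets.* By Lemma 5.2, split each surface into $ka$ rooted spheres of $k$ labels, called *packets*. Then, within the packets, split off each nonempty intersection of an $X$-packet and a $Y$-packet, using the same rooted sphere on both sides. The total cost is at most
$$C\sqrt n+2\sqrt{ka}\,F(k)\le C\sqrt n\log k.$$
By (P1), we may now treat each such intersection as a single label. Every packet has at most $k$ labels, and an $X$-packet and a $Y$-packet share at most one.

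*Step 2: blocks.* Say that two $X$-packets conflict if they meet a common $Y$-packet. The conflict graph has degree less than $k^2$. The Hajnal–Szemerédi theorem [HS] states that a graph of maximum degree less than $s$ can be partitioned into $s$ independent sets whose sizes differ by at most one. We can therefore group the $X$-packets into $k^2$ conflict-free blocks of $a/k$ packets each. Each $X$-block has at most $a$ labels, and these lie in distinct $Y$-packets.

Group the $Y$-packets uniformly at random into $a/k$ blocks of $k^2$ packets each. Realise both groupings by moving the root components, at cost at most $2F(ka)$. On the $X$ side, do this independently of the random choice. There are at most $ka$ cells, and each $Y$-block has at most $k^3$ labels.

*Step 3: the cost in an $X$-block.* The labels of an $X$-block lie in distinct $Y$-packets. The law of their partition into cells is therefore invariant under all permutations of these labels.

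Condition on the multiset of cell sizes, and fix a nodal sphere $W$ in which sets of these sizes are split off. Choose $\sigma$ uniformly among the permutations carrying the partition of $W$ to the actual partition into cells. Then $\sigma$ is uniform, and the cells are split off in $\sigma W$. By (12) and the monotonicity of $A$, the costs in Lemma 6.1 can be chosen with
$$\mathbb E\,x_i^2\le(A(a)+C\sqrt a)^2.$$

For some outcome, then, $(\sum x_i^2)^{1/2}\le k(A(a)+C\sqrt a)$. The other two terms in Lemma 6.1 total at most $\sqrt{a/k}\,F(k^3)+F(ka)\le C\sqrt n\log k$. Since $X,Y$ were arbitrary,
$$F(n)\le kA(a)+C\sqrt n\log k .$$
Divide by $\sqrt n=k\sqrt a$ and use §6.1. This gives $A(a)/\sqrt a\ge(\kappa-o(1))\log a_0$. Since $a\sim a_0$ and $A(a)\le A(a_0)\le F(a_0)$, we conclude that $A(a_0)\sim F(a_0)$.

Finally, fix any $X\in\mathcal M_{0,n+1}$, now for arbitrary large $n$, and let $Y$ be random with respect to normalised Weil–Petersson volume. This measure is invariant under relabelling, so $\mathbb E\,d(X,Y)^2\ge A(n)^2$. As $d(X,Y)\le F(n)$, Markov's inequality gives, for $0<\eta<1$,
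$$\mathbb P\big(d(X,Y)\le(1-\eta)F(n)\big)\le\frac1\eta\Big(1-\frac{A(n)^2}{F(n)^2}\Big)\longrightarrow0 .$$
This proves Theorem B. ∎
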